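\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Vis}{\mathord{\it Vis}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}

\title{Optimal Randomized Routing on the Visibility Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study local routing among $n$ points in the plane when a set of non-crossing segments between them blocks visibility. We determine the best possible competitive ratio of a randomized 1-local routing algorithm on the resulting visibility graph: it is $\Theta(\sqrt n)$. The upper bound has no logarithmic factors, and the lower bound holds even on triangulations. The lower bound needs coordinates with many bits, and we show that this is unavoidable. If the coordinates are integers with $O(\log n)$ bits, a randomized algorithm achieves ratio $O(n^{1/3+\eps})$ for every $\eps>0$, whereas deterministic algorithms have ratio $\Omega(\sqrt n)$. This settles the question of Bose, Korman, van Renssen and Verdonschot of whether randomness can beat their $\Omega(\sqrt n)$ lower bound.
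\end{abstract}

\section{Introduction}
A local routing algorithm has to deliver a message without a map of the network. At each vertex it learns the positions of the neighbours, and it knows the position of the destination. The basic measure of its quality is the \emph{competitive ratio}: the worst-case ratio between the distance that the message travels and the length of a shortest path.

We consider networks that are shaped by obstacles. Let $P$ be a set of $n$ points in the plane, and let $S$ be a set of segments, called \emph{constraints}, that join points of $P$ and do not cross each other. The \emph{visibility graph} $\Vis(P,S)$ joins two points whenever the segment between them crosses no constraint. Edges are weighted by their length. Every triangulation is a visibility graph, since we may declare all of its edges to be constraints.

Bose, Korman, van Renssen and Verdonschot~\cite{BKRV} showed how to route locally on $\Vis(P,S)$ with guaranteed delivery, and proved that every deterministic 1-local algorithm has competitive ratio $\Omega(\sqrt n)$. They asked whether a deterministic algorithm can attain $O(\sqrt n)$, and whether randomness can beat their lower bounds. We show that a randomized algorithm attains $O(\sqrt n)$, and that the possibility of doing better depends on the precision of the coordinates.

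\subsection{Results and previous work}
We prove three results about randomized 1-local routing on $\Vis(P,S)$.
\begin{itemize}
\item There is an $O(\sqrt n)$-competitive algorithm (Theorem~\ref{thm:upper}).
\item Every algorithm has competitive ratio $\Omega(\sqrt n)$, even on triangulations (Theorem~\ref{thm:lower}).
\item For integer coordinates with $b$ bits and every fixed $\eps>0$, there is an algorithm with ratio $n^{1/3+\eps}b^{O(1)}$ (Theorem~\ref{thm:bits}).
\end{itemize}
The deterministic lower bound of~\cite{BKRV} uses a grid of polynomial size, so the third result separates randomized from deterministic routing by a polynomial factor. As in that lower bound, the memory of the message is not restricted. Our algorithms are given $n$. We do not settle whether a deterministic algorithm can be $O(\sqrt n)$-competitive.

Deterministic $\Omega(\sqrt n)$ lower bounds were first proved for triangulations~\cite{Convex}, and then for constrained $\Theta_6$-graphs~\cite{BFRVrouting} and visibility graphs~\cite{BKRV}. These proofs run the algorithm on a graph of quadratic size and then delete what it has not seen, which cannot be done against a randomized algorithm. On the positive side, competitive routing is possible between vertices that see each other~\cite{BFRVrouting}, and there is an $O(n)$-competitive algorithm for constrained triangulations~\cite{NonVisible}.

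Our techniques are closer to work on robot navigation, where the parameter is the distance $N$ to the target and obstacles have at least unit thickness. For axis-parallel rectangles, the deterministic ratio is $\Theta(\sqrt N)$~\cite{PY,BRS}, and Berman et al.~\cite{Berman} gave a randomized algorithm with ratio $O(N^{4/9}\log N)$. Berman and Karpinski~\cite{BK} obtained the randomized ratio $O(N^{3/4})$ for reaching a line among convex obstacles. We use three ideas of Blum, Raghavan and Schieber~\cite{BRS}: advancing monotone barriers (called fences in~\cite{BC}), shrinking a room around the target by recursive binary search, and choosing a random direction to avoid nearly parallel obstacles. The way we discard candidates in Section~\ref{sec:surround} resembles sequential halving for bandit problems~\cite{KKS}.

Finally, Lemma~\ref{lem:monotone} extends a bound of Dumitrescu and T\'oth~\cite{DT} on monotone paths among short segments to segments of all lengths. They showed that the worst-case ratio between the graph diameter and the Euclidean diameter of a triangulation is between $\Omega(n^{1/3})$ and $O(n^{1/2})$. Our lemma gives $O(n^{1/3}\log n)$, by following monotone paths to the convex hull.

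\section{Preliminaries}\label{sec:prelim}
We assume that no three points of $P$ are collinear and no four are cocircular. A message starts at $s\in P$ and knows the coordinates of $t\in P$. When it visits a vertex, it learns the neighbours of that vertex and the constraints incident to it. It may store what it has learned, compute with real numbers and draw random numbers. The input is fixed before the random choices are made, and the competitive ratio refers to the expected distance travelled.

The \emph{constrained Delaunay triangulation} contains a visibility edge $uv$ if $uv$ is a constraint, or if some open disk with $u$ and $v$ on its boundary contains no vertex visible from both. Its distances are at most $2.42$ times those of $\Vis(P,S)$~\cite{BoseKeil}. Let $G$ be this triangulation, together with a ray at each hull vertex that bisects the exterior angle. We count the rays as edges, but never traverse them. Every face of $G$ is convex, and any two vertices of a face are adjacent.

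At every vertex, $G$ has an edge on each side of any line through that vertex. Hence a path on which a linear function increases can always be extended, using only local information. The same holds for the angle around a fixed point. We call such paths \emph{monotone}.

An edge is \emph{known} once one of its endpoints has been visited. Unless stated otherwise, a \emph{curve} runs along edges of $G$, but may start and end inside an edge. When we follow a path until it reaches some line, its last edge becomes known and is not traversed.

It is convenient to ignore very short edges. The \emph{cost} of an edge $e$ is $\max\{0,|e|-n^{-2}\}$, and $e$ is \emph{tiny} if its cost is zero. The cost of a walk or curve is the total cost of its complete edges.

\begin{lemma}\label{lem:lazy}
A local algorithm whose walk has cost $C$ can be simulated by a local algorithm whose walk has length at most $C+1$.
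\end{lemma}
\begin{proof}
Run the algorithm on the stored map, and move the message only when the walk reaches an unvisited vertex. The message then follows the part of the walk since its last move, with loops erased. There are at most $n$ such moves, each with at most $n$ edges.
\end{proof}

A monotone path in a unit square can have length $\Omega(n)$. The next lemma shows that this does not happen for a random direction.

\begin{lemma}\label{lem:monotone}
Fix $m$ non-crossing segments in $[-4,4]\times(0,1]$. Let $c$ be uniform in $[0,1]$, and let $X_c$ be either the function $x-cy$ or the function $(x-c)/y$. Let $\Lambda$ be the largest total length of a selection of segments whose ranges under $X_c$ are interior-disjoint subsets of $[-5,5]$. Then $\mathbb E[\Lambda]=O(m^{1/3}\log 2m)$.
\end{lemma}
\begin{proof}
Let $h(e)$ be the height of a segment $e$. The width of a selected segment is at most the length of its range plus $5h(e)$, so it suffices to bound the sum of the selected heights. Write the line through a non-horizontal segment $e$ as $x=\alpha+\beta y$. Put $\xi(e)=\beta$ for the first function and $\xi(e)=\alpha$ for the second. Along $e$, the function $X_c$ equals $\alpha+(\xi(e)-c)y$ or $\beta+(\xi(e)-c)/y$, respectively. Put $r(e)=|\xi(e)-c|$ and $\tau=m^{-1/3}$.

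The range of $e$ has length at least $r(e)h(e)$, so the selected segments with $r(e)\ge\tau$ contribute $O(1/\tau)$. The segments with $r(e)<\tau$ and $h(e)\le\tau$ contribute at most $2m\tau^2=2/\tau$ in expectation. Those with $r(e)<1/m$ contribute at most $2$ in expectation. It remains to treat the segments with $h(e)>\tau$ and $1/m\le r(e)<\tau$.

Fix a line $y=y_0$, and consider all segments with $h(e)>\tau$ whose middle third meets it, say at $x=x_e$. These segments extend by $\tau/3$ above and below the line without crossing, so $|\xi(e)-\xi(e')|\le 4|x_e-x_{e'}|/\tau$. Extend the values $\xi(e)$ to a $(4/\tau)$-Lipschitz function $\xi(x)$ on the line. This function does not depend on $c$.

The range of $e$ contains $X_c(x,y_0)$ whenever $|x-x_e|\le r(e)\tau/3$. Thus the intervals of radius $r(e)\tau/8$ around the points $x_e$ of selected segments are disjoint. On such an interval, $|\xi(x)-c|$ is between $r(e)/2$ and $3r(e)/2$. Hence the number of remaining selected segments whose middle third meets the line is at most
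\[
\frac6\tau\int_{-5}^{5}\frac{\mathbf 1\left[\,|\xi(x)-c|\ge 1/(2m)\,\right]}{|\xi(x)-c|}\,dx .
\]
This bound holds for every selection, and its expectation is $O(\tau^{-1}\log 2m)$. Integrating over $y_0$ completes the proof.
\end{proof}

We apply the lemma after affine changes of coordinates. In particular, consider a box of width $w$ and height $O(A_0w)$ in any affine coordinate system, and let $A$ be uniform in $[A_0,2A_0]$. If the box has Euclidean diameter $D$, then any $m$ fixed edges in the box contribute expected length $O(Dm^{1/3}\log 2m)$ to a path that is monotone for $\pm Ax\pm y$.

\section{Routing on the Constrained Delaunay Triangulation}\label{sec:routing}
In this section we route on $G$, assuming that the distance from $s$ to $t$ in $G$ is at most $1$. The algorithm has three phases. The \emph{surrounding phase} finds a curve that goes more than halfway around $t$. The \emph{narrowing phase} turns it into a curve around $t$ that lies in an extremely thin strip. The \emph{sweeping phase} finds $t$ inside this strip. Only the last phase has cost $\Theta(\sqrt n)$.

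Fix a constant $0<\eps\le 1/100$ and put $M=\lceil n^\eps\rceil$. We assume that $n$ is large, since otherwise exhaustive search suffices. The notation $\Ot$ hides a power of $\log n$, and hidden constants and exponents may depend on $\eps$. We ignore degeneracies of probability zero. All visited vertices will be within distance $O(M)$ of $s$. So as soon as an edge incident to $t$ is known, we finish at cost $O(M)$. The lemmas below describe what happens otherwise.

\subsection{Surrounding Phase}\label{sec:surround}
We describe a recursive procedure \textsc{Advance} that pushes a barrier past a piece of the unknown shortest path. A call at level $k$ works in its own coordinate system, whose unit vectors have Euclidean length $O(M^{-k})$. In these coordinates:
\begin{itemize}
\item the \emph{core} is the strip $|x|\le1$;
\item a \emph{floor} is a curve in $\{|x|\le3,\ y\ge-1\}$ that joins the lines $x=-3$ and $x=3$;
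\item a \emph{witness} is an edge that meets $\{|x|\le3,\ y\ge1\}$.
\end{itemize}
The input is a set $E$ of known edges that contains a floor. If the call meets a witness in its input, on a path that it follows, or in the output of a recursive call, it returns this witness at once.

The call draws $c\in[0,1]$ uniformly. Let $T$ be the triangle with corners $(\pm\frac52,1)$ and apex $(c,-10M)$. It contains $[-2,2]\times[-400,1]$. For curves in $T$, \emph{left} and \emph{right} refer to the angle around the apex, and \emph{above} and \emph{below} refer to the order along rays from the apex. A \emph{fence} is a monotone curve from the left side of $T$ to its right side that uses no witness. It is \emph{canonical} if, whenever it enters a vertex by an edge other than the lowest incoming one, it leaves this vertex and all later ones by the highest outgoing edge.

\begin{lemma}\label{lem:cover}
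Of any two canonical fences, one lies weakly above the other. Given a set of known edges, we can find a witness, or a canonical fence weakly above all their points in $T$, by following an expected number of $O(\log n)$ monotone paths in $T$.
\end{lemma}
\begin{proof}
Suppose that $F$ is strictly above $F'$ somewhere, and strictly below it further right. Then $F$ enters a common vertex by an edge that is not the lowest, and leaves this or a later vertex by an edge that is not the highest. So $F$ is not canonical.

Extend an edge $e$ to the left by lowest edges and to the right by highest edges. This gives either a witness or a canonical fence through $e$. Order the given edges by these outcomes, with witnesses at the top. Repeatedly extend a uniformly random edge that still has a point in $T$ above all fences found so far. With probability at least $1/2$, a round finds a witness or halves the number of such edges.
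\end{proof}

We call this \emph{covering} the edges. The call first covers $E$ and obtains a fence $F$. From then on, covering replaces $F$ by the higher of $F$ and the fence found. Since $F$ is above a floor, it lies in $-1\le y<1$. Let $U(F)$ be the set of points with $|x|\le2$ that have $y<-1$ or lie in $T$ weakly below $F$. Inside the strip $|x|\le 2$, the boundary of $U(F)$ is contained in $F$. If $F$ ever has no vertex, the call returns $F$, since no curve can cross it.

At level $d=\lceil2/\eps\rceil+2$, all edges inside $T$ are tiny. The call then visits all vertices connected to $F$ inside $T$, covers their incident edges, and returns the result.

At a level $k<d$, the call performs \emph{steps}. A step has a \emph{position} $j$, which is an integer with $|j|\le M$, and consists of the following operations.
\begin{enumerate}
\item Let $H=H_j(F)$ be the maximum of $y-8|x-j/M|$ over $F$, attained at $p=(x_p,y_p)$. Note that $-1\le H<1$ and $|x_p-j/M|\le\frac14$.
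\item Draw $A\in[4,8]$ uniformly. From $p$, follow a path on which $y+Ax$ increases until $x=x_p+\frac12$, and a path on which $y-Ax$ increases until $x=x_p-\frac12$. We call their union the \emph{tent}.
\item Call \textsc{Advance} at level $k+1$ on the edges of $F$ and of the tent. The new coordinate system has origin $(j/M,H)$, horizontal unit $1/M$ and vertical unit $32/M$.
\item Cover the edges returned by that call. The resulting fence or witness is the \emph{outcome} of the step.
\end{enumerate}
Unless it meets a witness, the tent stays in $|x-x_p|\le\frac12$, because $y-y_p<2$. It satisfies $y\ge y_p-8|x-x_p|\ge H-8|x-j/M|$. Thus both paths end as described, and the tent contains a floor for the recursive call.

A step near the shortest path makes progress, but we do not know which position that is. We therefore keep a set $J$ of positions, initially all of them. Put $L=M\lceil\log n\rceil^{d+1}$. While $|J|>1$, we perform the following round.
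\begin{itemize}
\item Draw $\ell$ uniformly from $\{0,\dots,L-1\}$. Perform $\ell$ steps, each at a uniformly random position of $J$.
\item Perform a \emph{trial} step at every position of $J$, each starting from the same fence $F$, which is left unchanged. Keep the $\lceil|J|/2\rceil$ positions with the highest outcomes.
\end{itemize}
Finally, we perform $4M$ steps at the remaining position and return $F$.

\begin{lemma}\label{lem:advance}
Fix a curve $\pi$ in the core that starts on an edge of $E$ and whose total horizontal movement is at most $1/M$. With probability $1-o(1)$, \textsc{Advance} returns a witness or a fence $F$ such that $\pi$ ends in $U(F)$.
\end{lemma}
\begin{proof}
Let $\phi_k$ be the largest failure probability at level $k$. After $E$ is covered, $\pi$ starts in $U(F)$. At level $d$, if $\pi$ ends outside $U(F)$, it leaves $U(F)$ for the last time at a vertex of $F$. It then stays in $T$ until it ends or reaches $y=1$, and all its edges up to that point are found by the search. Hence $\phi_d=0$.

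Let $k<d$. There is a position $j^*$ such that $\pi$ lies in $|x-j^*/M|\le1/M$. Cut $\pi$ into $M$ pieces, each with horizontal movement at most $1/M^2$. Let $z(F)$ be the last point of $\pi$ in $U(F)$, and let $i(F)$ be the number of pieces that end no later than $z(F)$. The call has succeeded once $i(F)=M$, so we only consider earlier times.

Call an outcome \emph{useful} if it is a witness, or increases $i(F)$, or increases $H_{j^*}(F)$ by at least $8/M$. Both $i(F)$ and $H_{j^*}(F)$ are non-decreasing as $F$ rises, the latter because the rays from the apex are nearly vertical. Thus any outcome above a useful one is useful, and a sequence of steps has at most $2M$ useful outcomes.

We claim that a step at $j^*$ is useful with probability at least $1-\phi_{k+1}$. The point $z(F)$ lies on $F$. Apply the definition of $\phi_{k+1}$ to the part of $\pi$ from $z(F)$ to the next endpoint $z'$ of a piece. There are two ways for the recursive call to succeed.
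\begin{description}
\item[It returns a witness.] This edge has a point with $|x-j^*/M|\le3/M$ and $y\ge H+32/M$. Covering it gives a witness or increases $H_{j^*}$ by at least $8/M$.
\item[It returns a fence $F'$ with $z'\in U(F')$.] We may assume that $z'$ has $y\ge-1$. Move up from $z'$ along the ray from the apex of $T$. Until height $H+32/M$, the ray drifts horizontally by less than $1/M$. It therefore stays in the strip $|x|\le2$ of the recursive call, and meets $F'$. Covering $F'$ gives a witness or puts $z'$ in $U(F)$.
\end{description}

Now consider a round that starts with $j^*\in J$. For the current fence, let $u$ be the probability that a step at a random position of $J$ is useful, with $u=0$ after success. If the round performed all $L$ steps, the values of $u$ would have expected sum at most $2M$. So at the random time of the trials, $\mathbb E[u]\le2M/L$. Position $j^*$ is discarded only if its trial is not useful, or at least half of the trials are useful. By Markov's inequality, this has probability at most $\phi_{k+1}+4M/L$.

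If $j^*$ survives all rounds, the call fails only if at least $2M$ of the last $4M$ steps are not useful. This has probability at most $2\phi_{k+1}$. Hence $\phi_k=O(\log n)(\phi_{k+1}+M/L)$, and the choice of $L$ gives $\phi_k=o(1)$.
\end{proof}

\begin{lemma}\label{lem:advancecost}
Apart from its initial covering, a call at level $0$ has expected cost $\Ot(M^2n^{1/3})$.
\end{lemma}
\begin{proof}
At level $k$, the triangle $T$ has Euclidean diameter $O(M^{1-k})$. By Lemma~\ref{lem:monotone}, the longest monotone path in $T$ has expected cost at most $\lambda_k=\Ot(M^{1-k}n^{1/3})$, and so does a tent.

During a step, the current fence and the edges walked in that step form a connected set. Every endpoint that we need for a covering is in this set, or is joined to it by one edge of length $O(M^{1-k})$. So each round of a covering costs a constant number of traversals of this set, plus $O(\lambda_k)$. This includes the initial covering of the recursive call, which we charge to the step. After a trial we retrace our walk.

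Let $C_k$ bound the expected cost of a call at level $k$ without its initial covering. Then $C_d=0$ and $C_k=\Ot(M)(C_{k+1}+\lambda_k)$. The lemma follows because $d$ is constant.
\end{proof}

\begin{lemma}\label{lem:surround}
With probability $1-o(1)$, we find a connected union $Z$ of four known curves, of diameter $O(1)$, and Cartesian coordinates with the following property. For every $c\in[0,1]$, the level line of $x-cy$ through $t$ meets $Z$ on both sides of $t$. Both the walk and $Z$ have expected cost $\Ot(M^4n^{1/3})$.
\end{lemma}
\begin{proof}
Take coordinates with origin $s$, horizontal unit $1$ and vertical unit $1000$. Let $\Gamma$ be the union of the line $y=1$ and the upward ray from $t$. We first find a curve from $s$ to $\Gamma$ inside $[-8,8]\times[-1,1]$.

Grow a tent from $s$ with $A$ uniform in $[\frac18,\frac14]$, continuing its two paths until $x=3$ and $x=-3$. If it meets $\Gamma$, we are done. Otherwise it contains a floor. Call \textsc{Advance} $2M$ times at level $0$, each time on the edges of the tent and of the previous fence.

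The shortest path from $s$ to $t$ lies in the core and splits into $M$ pieces with horizontal movement at most $1/M$. Its last point in $U(F)$ lies on $F$, unless it is $t$. This point never moves back, and by Lemma~\ref{lem:advance} each call moves it at least to the end of its piece with probability $1-o(1)$. So with probability $1-o(1)$, some call returns a witness or a fence with $t\in U(F)$. In both cases our walk, extended along one known edge, reaches $\Gamma$. Take its first point on $\Gamma$, and the last earlier point on the tent. Between them the walk stays in $|x|\le3$ and above the floor. Together with a part of the tent, this gives the required curve.

By Lemma~\ref{lem:advancecost}, the distinct edges walked have expected cost $\Ot(M^3n^{1/3})$. The $2M$ initial coverings traverse them $\Ot(M)$ times, which gives the cost bound.

Seen from $t$, the curve ends within angle $0.01$ of the upward direction. Repeat the construction for the other three axis directions, and let $Z$ be the union of the four curves. The directions from $t$ to points of $Z$ form an arc of length at least $3\pi/2-0.02$. Hence the lines through $t$ that meet $Z$ on both sides include an interval of directions longer than $\pi/4$. A rotation completes the proof.
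\end{proof}

\subsection{Narrowing Phase}\label{sec:narrow}
Draw $c\in[0,1]$ uniformly and put $X=x-cy$. From now on, \emph{vertical} lines are level lines of $X$, and horizontal extents are differences in $X$. A \emph{room} for a point $q$ is a simple known curve that starts on the vertical line through $q$ above $q$, ends on it below $q$, and otherwise lies to its left. We call this line the \emph{lid}. By Lemma~\ref{lem:surround}, a curve in $Z$ has two successive crossings of the vertical line through $t$ on opposite sides of $t$. After reflecting if necessary, we thus have a room for $t$.

Let $K$ be the convex hull of $Z$. All our rooms will lie in $K$. Let $W$ be a square of constant size, chosen before $c$, that contains all points within distance $2$ of $K$. For a large constant $w_0$, take nested families of vertical lines, called \emph{columns}, with spacing $w_k=w_0M^{-k}$ at level $k$. The regions between successive columns are \emph{slabs}, and one slab of level $0$ contains $W$. Choose the last level $d'=O(1)$ with $n^{-5}\le w_{d'}\le n^{-4}$. Shift all columns by a uniformly random amount in $[0,w_{d'}]$.

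The \emph{steepness} of a segment is its length divided by its horizontal extent. For a slab $\sigma$, consider the edges contained in $\sigma\cap W$. Let $\Lambda(\sigma)$ be the largest total length of a set of them with interior-disjoint horizontal ranges. Let $R(\sigma)$ be the total steepness of those that are not tiny. With probability $1-o(1)$, the following hold.
\begin{enumerate}
\item[(a)] No vertex is within horizontal distance $\zeta=n^{-7}$ of a column.
\item[(b)] Every edge contained in a slab of level $d'$ is tiny.
\item[(c)] At every level, $\sum_\sigma\Lambda(\sigma)=\Ot(n^{1/3})$ and $\sum_\sigma R(\sigma)=\Ot(n)$.
\end{enumerate}
Indeed, (a) is a union bound. An edge has steepness at least $u$ with probability $O(1/u)$. So with probability $1-O(1/n)$ all steepnesses are below $n^2$, which gives (b). The steepnesses truncated at $n^2$ have expected sum $O(n\log n)$. Now (c) follows from Lemma~\ref{lem:monotone} and Markov's inequality. We assume (a)--(c) from here on.

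Put $\eta_k=n^{-3-8k}$. The procedure \textsc{Locate}$(\gamma,q)$ at level $k$ receives a room $\gamma$ for $q$ inside a slab of level $k$. Either $q=t$, or $q$ is a point on the right side of the slab that lies on no edge. The procedure returns two known edges that cross the lid on opposite sides of $q$ and are either \emph{consecutive} on the lid or at most $\eta_k$ apart on it.

At level $d'$, it visits all vertices connected to $\gamma$ inside the slab and $W$, which is free by (b). An edge that meets the lid from the left between the ends of $\gamma$ can be extended monotonically to the left until it meets $\gamma$. So all these edges become known. If $q=t$, one of them is incident to $t$.

At a level $k<d'$, the procedure handles the columns of level $k+1$ that are left of the lid, from left to right. For each column $a$, it either returns early or replaces $\gamma$ by a room to the right of $a$. At the end it calls itself with the same $q$ in the last slab of level $k+1$. A column $a$ that meets $\gamma$ is handled as follows.

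\paragraph{Labelling.}
Let $e^+$ and $e^-$ be the first and last edges of $\gamma$ that cross $a$. Let $\gamma^+$ and $\gamma^-$ be the corresponding parts of $\gamma$ between $a$ and the lid. They are disjoint, so $e^+$ is above $e^-$. Let $C\subseteq K$ be the closed region between them.

An edge that crosses $a$ above $e^+$ is \emph{high}, and one that crosses below $e^-$ is \emph{low}. Every other edge that crosses $a$ gets a \emph{route}: extend it monotonically to the right until it meets the lid, $\gamma^+$ or $\gamma^-$, and in the last two cases continue along that curve to the lid. The edge is high if its route ends above $q$, and low otherwise.

By binary search, we find two successive crossings of $\gamma$ with $a$ that have different labels. Let $\gamma'$ be the part of $\gamma$ between them. If $\gamma'$ is to the right of $a$, then it lies in $C$, since it avoids $\gamma^\pm$ and its labels differ. Together with the two routes, it contains a room to the right of $a$, and we are done.

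\paragraph{Bisecting.}
Otherwise, $\gamma'$ is a room for every point of $a$ between its ends, and it lies in one slab of level $k+1$. Let $f$ and $f'$ be its end edges, where an edge above $e^+$ is replaced by $e^+$ and an edge below $e^-$ by $e^-$.

While $f$ and $f'$ are neither consecutive on $a$ nor within $\eta=3\eta_{k+1}$ of each other, we pick a random point $q'$ in the middle third between them. We call \textsc{Locate}$(\gamma',q')$ and label the two edges it returns. They lie between $f$ and $f'$. Among these four edges, two successive ones have different labels, and they become the new $f$ and $f'$. Each iteration ends the loop or shrinks the distance to at most two thirds, so there are $O(\log n)$ iterations.

\paragraph{Joining.}
We now grow one curve to the right from each of $f$ and $f'$. If the two edges are consecutive, the curves follow the boundary of the face between them, until they meet or both reach the lid.

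If they are not consecutive, let $f$ be the upper one. Shear and translate the plane to get coordinates $(x,y)$ in which $a$ is the line $x=0$ and $f$ lies on the axis $y=0$. By (a), all edges that cross $a$ between $f$ and $f'$ have slope at most $\eta/\zeta$ in absolute value. Draw $\kappa\in[2\eta/\zeta,4\eta/\zeta]$ uniformly. If $f'$ crosses $a$ at height $-g$, the \emph{wedge} is the region
\[
x\ge0,\qquad -g-\kappa x\le y\le\kappa x .
\]
We cut it vertically at the lid, or where the axis reaches distance $1$ from $K$, whichever comes first. Its vertical width is $O(\eta/\zeta)\le\eta_k$. From $f$ we follow a path on which $\kappa x-y$ increases, and from $f'$ a path on which $\kappa x+y$ increases, each until it leaves the wedge.

Neither path can leave through $a$, since both functions increase to the right along the edges there. The first path cannot leave through the top, and the second cannot leave through the bottom. If the first leaves through the bottom, it blocks all exits of the second, and vice versa. Thus the paths meet, or both reach the right end of the wedge.

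In either construction, if the two curves end on the lid on opposite sides of $q$, we return their last edges. Otherwise they meet, or end on the lid on the same side of $q$, or end outside $K$ after meeting the same one of $\gamma^\pm$. Recall that $f$ and $f'$ have different labels. So in each case the two curves, the routes of $f$ and $f'$, and $\gamma^\pm$ together connect the lid above $q$ to the lid below $q$. Replacing parts outside $C$ by parts of $\gamma^\pm$ gives a room in $C$ to the right of $a$.

\begin{lemma}\label{lem:locate}
For a room of cost $g_0$, \textsc{Locate} at level $0$ has expected cost $\Ot(Mg_0+M^2n^{4/9})$.
\end{lemma}
\begin{proof}
Consider a call in a slab $\sigma$ of level $k$. A left-to-right path in it costs at most $\Lambda(\sigma)$. We claim that a path in a wedge has expected cost $\Ot(B(\sigma))$, where
\[
B(\sigma)=\Lambda(\sigma)+\bigl(\Lambda(\sigma)R(\sigma)w_k\bigr)^{1/3}.
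\]
We may assume $\Lambda(\sigma)>n^{-2}$, since otherwise all edges involved are tiny. Take the wedge for the largest value of $\kappa$, which contains all the others. Cut it at the rightmost vertex that can be reached from $f$ or $f'$ inside it. (If there is none, nothing is traversed.) Let $\ell=O(1)$ be the length of its axis, $\rho$ the steepness of the axis, and $m$ the number of non-tiny edges in it.

The length of a segment in the wedge differs by $O(n^{-3})$ from $\rho$ times its horizontal extent. A path to the rightmost vertex covers the horizontal range of the wedge, and its edges lie in $\sigma\cap W$. A minimal covering subset of these edges splits into two sets with disjoint ranges, so $\ell=O(\Lambda(\sigma))$. Also, every non-tiny edge in the wedge has steepness at least $\rho/2$, and $\ell\le\rho w_k$. Hence $m\ell\le2R(\sigma)w_k$. By Lemma~\ref{lem:monotone}, the path after its first edge has expected cost
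\[
\Ot(\ell m^{1/3})=\Ot\bigl(\ell^{1/3}(m\ell)^{1/3}\bigr)=\Ot(B(\sigma)),
\]
as claimed. By H\"older's inequality and (c), the slabs of one level satisfy
\[
\sum_\sigma B(\sigma)=\Ot\bigl((n^{1/3}\cdot n\cdot1)^{1/3}\bigr)=\Ot(n^{4/9}).
\]

Each slab hosts $O(\log n)^k=\Ot(1)$ calls. All rooms built in a call are contained in its input room and $O(M)$ further paths of the two kinds above. Each edge of these rooms is passed to $O(\log n)$ recursive calls. So if $g_k$ is the expected total cost of the input rooms at level $k$, then $g_{k+1}=\Ot(g_k+Mn^{4/9})$.

A call labels $\Ot(M)$ edges. For each, it walks along its current room and one monotone path a constant number of times. It also retraces the walk of each recursive call a constant number of times, to reach the returned edges. The total is therefore $\Ot(\sum_k Mg_k+M^2n^{4/9})$, as required.
\end{proof}

\begin{lemma}\label{lem:thin}
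After \textsc{Locate} has been run with $q=t$, we can find a room for $t$ inside a parallelogram of diameter $O(1)$ whose vertical sides have height at most $n^{-3}$. The additional expected cost is $\Ot(n^{1/3})$, plus a constant number of traversals of the earlier walk.
\end{lemma}
\begin{proof}
If no edge incident to $t$ has become known, then some call with $q=t$ returned early. It did so from a wedge, since $t$ is not in the interior of a face. Thus two paths in this wedge lead from $f$ and $f'$ to opposite sides of $t$.

Repeat the wedge construction from $f$ and $f'$ towards the left, cutting the wedge where its axis reaches distance $1$ from $K$. By Lemma~\ref{lem:monotone}, this has expected cost $\Ot(n^{1/3})$. Either the two new paths meet, or both end outside $K$. In the second case, the channel between them leads from the inside of the room $\gamma'$ to its outside, so a part of $\gamma'$ in the channel joins the two paths. In both cases the two wedges contain a room for $t$.
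\end{proof}

\subsection{Sweeping Phase}\label{sec:sweep}
In a thin room, every left-to-right path costs $O(1)$. We could move a vertical line towards $t$ in $O(\sqrt n)$ rounds and do a full binary search in each, but that would lose a logarithmic factor. Instead we make a single comparison per round and use it to halve a weight.

\begin{lemma}\label{lem:sweep}
Given a room of cost $g$ as in Lemma~\ref{lem:thin}, we can reach $t$ at cost $O(g+\sqrt n)$.
\end{lemma}
\begin{proof}
Let $Q$ be the parallelogram. Rescale $X$ so that it measures length along the non-vertical sides of $Q$. The cost of an edge in $Q$ is then at most its horizontal extent. Put $\tau=n^{-1/2}$. Choose $O(1/\tau)$ vertical lines, at most $\tau$ apart, of which only the first is left of the room and the last is the lid. All except the lid avoid the vertices.

When the sweep is at a line $a$, we keep a simple arc $\gamma$ in $Q$, between $a$ and the lid, from the lid above $t$ to the lid below $t$. It consists of pieces of known edges and of vertical segments on $a$. Every edge that meets $\gamma$ on $a$ has a visited left endpoint in $Q$. Give such an edge the weight $2\tau$ plus its horizontal extent to the left of $a$. The \emph{weight} of a part of $\gamma$ is its total horizontal movement plus the weights of the edges that meet it on $a$. Initially, $\gamma$ is the given room and has weight at most $g+O(1)$.

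The message can move along a part of $\gamma$ at cost proportional to its weight. Indeed, consecutive edges on a vertical segment share a face, so their left endpoints are equal or adjacent.

Let $a'$ be the next line, and let $\nu$ be the number of edges with an endpoint between $a$ and $a'$. Let $\mu$ be the part of $\gamma$ between its first and last points on $a'$, and let $w$ be its weight. Let $\gamma^+$ and $\gamma^-$ be the parts before and after $\mu$. A round has two operations.

\emph{Exploring.} Move along $\mu$, and visit by depth-first search all vertices of $Q$ between the two lines that are connected to $\mu$ there. This costs $O(w+\tau\nu)$. Consider a maximal part of $\mu$ to the left of $a'$, and an edge that meets $a'$ from the left between the ends of this part. Extended monotonically to the left, the edge meets this part. So either its left endpoint has just been visited, or it already met $\mu$ on $a$. If $a'$ is the lid, we have thus found $t$.

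Otherwise, replace each such part by the vertical segment between its ends, and erase loops. This turns $\mu$ into an arc $\mu'$. Measured at $a'$, the weight of an old edge grows by at most $\tau$, and a new edge has weight at most $3\tau$. So $\mu'$ has weight at most $\frac32w+3\tau\nu$.

\emph{Halving.} Since the new arc is simple, $\mu'$ lies between $\gamma^+$ and $\gamma^-$. Choose a point $p$ of $\mu'$, on an edge, that splits $\mu'$ into two parts of weight at most $\frac34w+O(\tau\nu+1)$ each. Follow a monotone path to the right from $p$ until it meets the lid or $\gamma^\pm$. Continued along $\gamma^\pm$ if necessary, it gives a curve from $p$ to the lid. We need not walk this continuation. If the curve ends above $t$, it replaces the part of the arc before $p$. Otherwise it replaces the part after $p$. Erase loops again.

One end of $\mu'$ remains on the arc, and the message moves there. This point belongs to the part $\mu$ of the next round, so no further travel is needed.

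The round costs $O(w+\tau\nu+1)$, and it decreases the weight of $\gamma$ by at least $w/4-O(\tau\nu+1)$. The values of $\nu$ sum to $O(n)$. Hence the total cost is $O(g+\tau n+1/\tau)=O(g+\sqrt n)$.
\end{proof}

\section{Routing on the Visibility Graph}
It remains to find $G$ locally and to remove the assumption on the distance from $s$ to $t$.

\subsection{Arbitrary Coordinates}
We use the following convex chain lemma~\cite{BFRVspanner}. Let $uv$ and $uw$ be visibility edges such that no constraint incident to $u$ enters the triangle $uvw$. Then this triangle contains a convex chain of visibility edges from $v$ to $w$ that, together with $uv$ and $uw$, bounds a region free of vertices and constraints.

\begin{lemma}\label{lem:local}
The edges of $G$ at a vertex $u$ are determined by the neighbours of $u$ in $\Vis(P,S)$ and the constraints incident to $u$.
\end{lemma}
\begin{proof}
Let $uv$ be a visibility edge, and let $O$ be an open disk with $u$ and $v$ on its boundary. We claim that $O$ contains a vertex visible from both $u$ and $v$ if and only if it contains a neighbour $w$ of $u$ such that no constraint at $u$ lies strictly inside the angle $vuw$. The second condition can be checked at $u$, so the lemma follows.

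Given such a $w$, the vertex after $v$ on the convex chain lies in $O$ and sees both $u$ and $v$. Conversely, let $w'\in O$ see both. Among the neighbours of $u$ in the triangle $uvw'$ other than $v$, let $w$ minimize the angle $vuw$. A constraint at $u$ strictly inside this angle cannot cross $vw'$. It would thus end in the triangle, contradicting the choice of $w$.
\end{proof}

\begin{theorem}\label{thm:upper}
There is a randomized 1-local routing algorithm that is $O(\sqrt n)$-competitive on every visibility graph with $n$ vertices.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, we can route on $G$. Take $\eps=1/100$. If the distance from $s$ to $t$ in $G$ is at most $1$, the events assumed in Section~\ref{sec:routing} hold with probability $1-o(1)$. By Lemmas~\ref{lem:surround}--\ref{lem:sweep}, we then reach $t$ at expected cost
\[
\Ot(M^5n^{1/3}+M^2n^{4/9})+O(\sqrt n)=O(\sqrt n).
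\]
Abandon a run and return to $s$ if it cannot proceed, or if its cost would exceed a large constant times $\sqrt n$. By Markov's inequality and Lemma~\ref{lem:lazy}, a run has length $O(\sqrt n)$ and succeeds with probability at least $3/4$.

Perform independent runs with unit of length $\Delta=|st|,2|st|,4|st|,\dots$. Once $\Delta$ is at least the distance in $G$, the budget doubles from run to run, while the probability of still running drops by a factor of at least $4$. The expected length is therefore $O(\sqrt n)$ times the distance in $G$, which is at most $2.42$ times the distance in $\Vis(P,S)$.
\end{proof}

\subsection{Short Coordinates}
The wedges and the sweeping phase are needed only when edges are extremely close together. With short coordinates, we can omit both.

\begin{theorem}\label{thm:bits}
For every fixed $\eps>0$, there is a randomized 1-local routing algorithm that, given $n$ and $b$, has competitive ratio $n^{1/3+\eps}b^{O(1)}$ on visibility graphs whose $n$ vertices have $b$-bit integer coordinates.
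\end{theorem}
\begin{proof}
Note that $\log n=O(b)$. All distances in $G$ are at most $n2^{b+2}$, so we stop doubling $\Delta$ once it exceeds this value. Two edges without a common endpoint are at distance at least $2^{-O(b)}$, and two edges with a common endpoint form an angle of at least $2^{-O(b)}$. By (a), distinct edges are thus at least $2^{-O(b)}$ apart on every column.

In \textsc{Locate}, continue each bisection until $f$ and $f'$ are consecutive. This takes $O(b)$ iterations. No wedge is ever used, so a call with $q=t$ cannot return early, and $t$ is found at level $d'$. The proof of Lemma~\ref{lem:locate} applies with $B(\sigma)=\Lambda(\sigma)$ and with $b$ in place of $\log n$. A run thus has expected cost $M^5n^{1/3}b^{O(1)}$. Replace $\eps$ by $\min\{\eps/5,1/100\}$ and conclude as in Theorem~\ref{thm:upper}.
\end{proof}

\section{Lower Bound}
We build $D$ nested levels, each with $D$ thin corridors that point at $t$. Only one corridor of each level is open, and it contains the next level. Looking into a single corridor takes a move of length about $1/D$. Going to the far end of the corridors reveals the open one, but takes a move of constant length. The far ends of successive levels are kept apart, so this has to be paid again at every level.

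\begin{theorem}\label{thm:lower}
Every randomized 1-local routing algorithm has competitive ratio $\Omega(\sqrt n)$ on visibility graphs with $n$ vertices, whatever its memory. This holds even for triangulations whose vertices have integer coordinates with $O(\sqrt n\log n)$ bits.
\end{theorem}
\begin{proof}
Let $D=\Theta(\sqrt n)$ be even, put $\delta=1/(2D)$, and place $t$ at the origin. Draw $j_1,\dots,j_D$ independently and uniformly from $\{1,\dots,D\}$. For $k=1,\dots,D$, put $x_k=5-2(k-1)\delta$ and $\omega_k=(50D^3)^{-k}$. Let $\beta_k=1$ for odd $k$ and $\beta_k=2$ for even $k$.

\emph{The construction.} Each level has an axis through $t$, and we describe the level after a vertical shear that makes its axis horizontal. The axis of level $1$ is the $x$-axis. For level $k$, put $\alpha_i=(2i/D-1)\omega_k$, and take the vertices
\[
u_i=x_k\,(1,\alpha_i),\quad w_i=\beta_k\,(1,\alpha_i)\quad(0\le i\le D),\qquad v_i=(x_k-\delta)\,(1,\alpha_{i-1/2})\quad(1\le i\le D).
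\]
The following segments are constraints:
\begin{itemize}
\item all $u_iw_i$, all $u_{i-1}u_i$, and the segments from each $v_i$ to $u_{i-1},u_i,w_{i-1},w_i$;
\item the segments $w_{i-1}w_i$ for $i\ne j_k$;
\item two \emph{inner walls} of slope $\alpha_{j_k-1/2}$, from $w_{j_k-1}$ and $w_{j_k}$ to new vertices on the line $x=-D$;
\item two \emph{outer walls}, from $w_0$ to $(-D,-4D\omega_k)$ and from $w_D$ to $(-D,4D\omega_k)$.
\end{itemize}
The inner walls end at heights of absolute value at most $(D+4)\omega_k$, so these segments do not cross. The \emph{open corridor} is the region bounded by $v_{j_k}w_{j_k-1}$, $v_{j_k}w_{j_k}$ and the inner walls. The axis of level $k+1$ is the line through $v_{j_k}$ and $t$.

For $-D\le x\le x_{k+1}$, the open corridor extends at least $(\omega_k/D)(\delta/5)=\omega_k/(10D^2)$ above and below this line. Level $k+1$ extends at most $4D\omega_{k+1}<\omega_k/(10D^2)$ from it, so it fits inside. Join $v_{j_k}$ by a constraint to the vertex $u_0$ of level $k+1$, or to $t$ if $k=D$. Join successive vertices on the line $x=-D$, and join the two extreme ones to a vertex at $(-2D,0)$. We have used $O(D^2)$ vertices, and we put any remaining ones inside this last triangle. Vertices with $x\le-D$ are called \emph{far}.

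Let $s$ be the vertex $u_0$ of level $1$. There is a path that, in each level, moves along the vertices $u_i$ and then through $v_{j_k}$. It reaches $t$ and has length at most $6$.

To obtain general position, perturb the points slightly, using the same perturbation of a point in all instances in which it occurs. There are $D^D$ instances, and all distances between vertices and non-incident constraints are at least $2^{-O(D\log D)}$. By a union bound, a random perturbation to a grid with $O(D\log D)$ bits works for all instances simultaneously.

\emph{The analysis.} Every visibility edge lies in a closed face of the plane graph of constraints. So the message moves between vertices of a common face, and what it learns at a vertex is determined by the incident faces. Both facts remain true if we add constraints that triangulate each face by a rule that depends only on that face.

Fix the random choices of the algorithm, a level $k$, and all indices other than $j_k$. Consider the faces incident to the vertices $u_i$ of level $k$, or to vertices of earlier levels that are not far. They do not depend on $j_k$, because the outer walls of level $k$ do not. For $i\ne j_k$, the only further face at $v_i$ is the triangle $v_iw_{i-1}w_i$. Thus, until the message visits $v_{j_k}$, a vertex $w_i$ of level $k$, or a far vertex, it learns nothing about $j_k$ except that the indices it has tried are wrong. It must visit one of these vertices in order to reach $t$.

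With probability at least $1/2$, the index $j_k$ is not among the first $D/2$ that the algorithm would try. In that case the message visits $D/2$ distinct vertices $v_i$ of level $k$, or a vertex $w_i$ of level $k$, or a far vertex. Call such a level \emph{expensive}.

A move to a vertex $v_i$ has length at least $\delta/2$, where the factor $1/2$ allows for the perturbation. The first move to a vertex $w_i$ of level $k$ has length at least $1/2$, since only adjacent levels share faces with it and $|\beta_k-\beta_{k\pm1}|=1$. These moves are different for different levels. Reaching a far vertex takes length at least $D$. So the walk has length at least $1/8$ times the number of expensive levels, and its expected length is at least $D/16$.

Averaging over the random choices of the algorithm gives a fixed instance on which its expected ratio is at least $D/96=\Omega(\sqrt n)$.
\end{proof}

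\section{Conclusion}
We showed that the randomized competitive ratio of 1-local routing on visibility graphs is $\Theta(\sqrt n)$, and that it drops to $O(n^{1/3+\eps})$ when coordinates have $O(\log n)$ bits. By Theorem~\ref{thm:lower}, the dependence on $b$ in Theorem~\ref{thm:bits} cannot be made subpolynomial.

Three questions remain. Can a deterministic algorithm attain $O(\sqrt n)$ with no further factors? Can our bounds be attained with $O(1)$ words of memory? What is the best randomized ratio for coordinates with $O(\log n)$ bits?

\end{document}
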